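\documentclass[11pt, notitlepage]{article}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\usepackage{parskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\Up}{\Upsilon}
\newcommand{\J}{\mathcal{J}}
\newcommand{\rp}{\rightharpoonup}
\def\QED{\hfill {$\square$}\goodbreak \medskip}
\newenvironment{proof}{\noindent\textbf{Proof.}\ }{\QED}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title{A short proof of the existence of four positive solutions for a critical Choquard problem in non-contractible domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We give a short proof of a theorem of Goel and Sreenadh on the problem
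\[
-\Delta u=\left(\int_{\Om}\frac{|u(y)|^{2^*_\mu}}{|x-y|^{\mu}}\,dy\right)|u|^{2^*_\mu-2}u+f \ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om .
\]
Here $\Om\subset\R^N$ is a smooth bounded domain of annular type, $N\ge3$, $0<\mu<\min\{4,N\}$, $2^*_\mu=\frac{2N-\mu}{N-2}$, and $f\ge 0$ is bounded, nonzero and small in $H^{-1}$. The theorem gives three positive solutions, and a fourth when the hole is small. The proof needs no global compactness theorem, no classification of entire solutions, no Poho\v zaev identity and no $L^\infty$ estimate. Its main tools are a convexity inequality and Taylor's formula, combined with the Bianchi--Egnell form of the classical Sobolev inequality.

\medskip
\noindent\textbf{Key words:} Choquard equation, critical exponent, Coron problem, multiple positive solutions.

\medskip
\noindent\textit{2020 Mathematics Subject Classification: 35A15, 35B33, 35J20, 35J60.}
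\end{abstract}

\section{Introduction}

Tarantello \cite{taren} showed that, on a bounded domain $\Om\subset\R^N$, the problem
\begin{equation}\label{local}
-\Delta u=|u|^{2^*-2}u+f\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,\qquad 2^*=\tfrac{2N}{N-2},
\end{equation}
has two solutions when $f\ne0$ is small in $H^{-1}$. For the Choquard equation, in which the power is replaced by a convolution term, Gao and Yang \cite{yang} treated the critical problem of Brezis--Nirenberg type. Shen, Gao and Yang \cite{shen} then obtained the analogue of Tarantello's two solutions.

A hole in the domain produces further solutions. Coron \cite{coron} found a positive solution of \eqref{local} with $f=0$ when $R_1/R_2$ is small in the following condition.
\begin{itemize}
\item[(A)] For some $0<R_1<R_2<\infty$, the domain $\Om$ contains $\{R_1<|x|<R_2\}$, and there is a point $x_0\notin\overline\Om$ with $|x_0|<R_1$.
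\end{itemize}
Benci and Cerami \cite{benci} estimated the number of positive solutions of related problems by the category of the domain. Adachi and Tanaka \cite{adachi} obtained four positive solutions of a subcritical nonhomogeneous equation in $\R^N$, and He and Yang \cite{he} studied \eqref{local} in non-contractible domains. Goel, R\u adulescu and Sreenadh \cite{grs} carried Coron's theorem over to the Choquard equation. For later developments see \cite{alghamdi,gms}.

This article is about the problem
\[
(P_f)\qquad -\Delta u=\left(\int_{\Om}\frac{(u^+(y))^{2^*_\mu}}{|x-y|^{\mu}}\,dy\right)(u^+)^{2^*_\mu-1}+f\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,
\]
where $2^*_\mu=\frac{2N-\mu}{N-2}$ and $\Om$ is a smooth bounded domain. In this setting Goel and Sreenadh \cite{gs} proved Theorem \ref{main} below. Their proof splits the Nehari manifold and expands the convolution term region by region, using the boundedness of solutions. It also relies on the global compactness theorem of \cite{grs}, which requires a Poho\v zaev identity in a half-space, and on the classification of entire solutions by moving planes.

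We keep the topological scheme of \cite{coron,adachi,gs}: a small solution, two solutions from a non-contractible sublevel set, and one more from a contraction at higher energy. What we simplify is the analysis.
\begin{itemize}
\item The expansion of the convolution term is replaced by a one-line inequality with no error term (Lemma \ref{super}).
\item Compactness is needed only slightly above the first critical level. There two applications of Taylor's formula (Lemmas \ref{half} and \ref{gap}) replace the Poho\v zaev identity and the classification, and one rescaling replaces the global compactness theorem.
\item The first solution comes from the contraction principle. The other three are critical points of one functional on the unit sphere, found with one barycenter and one family of test functions.
\end{itemize}
Apart from textbook material, we quote only the sharp Hardy--Littlewood--Sobolev inequality and the Bianchi--Egnell inequality. The latter is not used in \cite{gs}. It concerns the classical Sobolev inequality and involves neither $\Om$ nor the convolution term. The result is the following.

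\begin{Theorem}\label{main}
Let $N\ge3$ and $0<\mu<\min\{4,N\}$, and let $\Om\subset\R^N$ be a smooth bounded domain satisfying (A). There are constants $e^*=e^*(N,\mu,\Om)>0$ and $\rho_0=\rho_0(N,\mu)>0$ with the following property. For every $f\in L^\infty(\Om)$ with $f\ge0$ and $0<\|f\|_{H^{-1}}<e^*$, problem $(P_f)$ has at least three positive solutions, and it has at least four if $R_1/R_2<\rho_0$.
\end{Theorem}

Section 2 fixes the variational setting. Section 3 gives the first solution and the reduction to the sphere. Section 4 contains the energy estimate and the Palais--Smale condition. The second and third solutions are found in Section 5, and the fourth in Section 6.

\section{Variational setting and preliminary results}

\textbf{Notations:} We put $p=2^*_\mu$ and $q=\frac{2N}{2N-\mu}$. Then $pq=2^*$, and $p>2$ because $\mu<4$. The norm of $L^s(\R^N)$ is $|\cdot|_s$. The space $D=D^{1,2}(\R^N)$ has scalar product $\langle u,v\rangle=\int\nabla u\cdot\nabla v\,dx$ and norm $\|\cdot\|$, and $H^1_0(\Om)\subset D$ by zero extension. For $\la>0$ and $y\in\R^N$ we write
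\[
u_{\la,y}(x)=\la^{-\frac{N-2}{2}}u\Big(\frac{x-y}{\la}\Big).
\]
Finally, $U$ is the positive multiple of $(1+|x|^2)^{-\frac{N-2}{2}}$ with $\|U\|=1$. Note that $-\Delta U$ is positive and bounded.

\begin{Proposition}[Hardy--Littlewood--Sobolev inequality \cite{lieb}]\label{hls}
There is a constant $C(N,\mu)$ such that the form
\[
Q(g,h)=\int_{\R^N}\int_{\R^N}\frac{g(x)h(y)}{|x-y|^\mu}\,dxdy
\]
satisfies $|Q(g,h)|\le C(N,\mu)|g|_q|h|_q$ for all $g,h\in L^q(\R^N)$, with equality for $g=h=U^p$.
\end{Proposition}

\begin{Proposition}[Bianchi--Egnell inequality \cite{be}]\label{BE}
Let $S=|U|_{2^*}^{-2}$ be the best Sobolev constant. There is $\alpha_N\in(0,1]$ such that
\[
\|u\|^2-S|u|_{2^*}^2\ge\alpha_N\inf_{t\in\R,\ \la>0,\ y\in\R^N}\|u-tU_{\la,y}\|^2\qquad\text{for all }u\in D.
\]
\end{Proposition}

For $u\in D$ let
\[
b(u)=Q\big((u^+)^p,(u^+)^p\big),\qquad \Phi(u)=\frac{b(u)}{2p},\qquad \J_0(u)=\frac12\|u\|^2-\Phi(u).
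\]
These functionals and the norm are invariant under $u\mapsto u_{\la,y}$. As in \cite{gs}, a solution of $(P_f)$ means a weak solution, that is, a critical point of $\J_f(u)=\J_0(u)-\int_\Om fu\,dx$ on $H^1_0(\Om)$.

The next lemma is standard. Its last assertion is the nonlocal Brezis--Lieb lemma, see \cite{bl,yang}.

\begin{Lemma}\label{Phi}
\begin{itemize}
\item[(i)] $\Phi\in C^2(D,\R)$. The maps $\Phi,\Phi',\Phi''$ vanish at $0$ and are uniformly continuous on bounded sets.
\item[(ii)] If $w_n\rp0$ in $D$, then for all $u,\varphi\in D$
\[
\Phi''(u)[w_n,w_n]\to0,\qquad \Phi'(u+w_n)\varphi\to\Phi'(u)\varphi,\qquad b(u+w_n)-b(w_n)\to b(u).
\]
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The function $(s^+)^{p-2}$ is H\"older continuous if $p\le3$, and its derivative is $O(|s|^{p-3})$ if $p>3$. By H\"older's inequality, $u\mapsto(u^+)^p$ is therefore a $C^2$ map from $L^{2^*}$ to $L^q$ whose second derivative is uniformly continuous on bounded sets. Composing with $Q$ gives (i), together with
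\begin{align*}
\Phi'(u)z&=Q\big((u^+)^p,(u^+)^{p-1}z\big),\\
\Phi''(u)[z,z]&=p\,Q\big((u^+)^{p-1}z,(u^+)^{p-1}z\big)+(p-1)\,Q\big((u^+)^p,(u^+)^{p-2}z^2\big).
\end{align*}
(ii) Arguing along subsequences, we may assume that $w_n\to0$ a.e. Let $\psi=|u|+|\varphi|$ and $0<j<p$. The sequence $|w_n|^{jq}$ is bounded in $L^{p/j}$, so it tends to $0$ weakly there. Hence
\[
|w_n|^j\psi^{p-j}\to0\quad\text{in }L^q .
\]
The cases $j=1,2$ give the first limit. Next, the functions
\[
\big[((u+w_n)^+)^{p-1}-(u^+)^{p-1}\big]\varphi\qquad\text{and}\qquad((u+w_n)^+)^p-(u^+)^p-(w_n^+)^p
\]
are bounded in modulus by $C(|w_n|^{p-1}\psi+|w_n|\psi^{p-1})$, so they tend to $0$ in $L^q$. Since $(w_n^+)^p\rp0$ in $L^q$, the other two limits follow.
\end{proof}

We shall use the constants
\[
S_{H,L}=S\,C(N,\mu)^{-1/p},\qquad \Lambda=S_{H,L}^{\frac{p}{p-1}},\qquad \kappa=\frac12-\frac1{2p},\qquad \Up=\kappa\Lambda,
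\]
and, for $u\in D\setminus\{0\}$, the quotient
\begin{equation}\label{E0}
E_0(u)=\sup_{t\ge0}\J_0(tu)=\kappa\left(\frac{\|u\|^{2p}}{b(u)}\right)^{\frac1{p-1}}\in(0,\infty].
\end{equation}
It is of class $C^2$ on the open set $\{b>0\}$, and it is invariant under $u\mapsto tu_{\la,y}$ for $t>0$. A remainder estimate of the following kind is proved in \cite{dtyz} from the nondegeneracy of $U$ for the Choquard equation. Here we read it off from the two propositions above.

\begin{Lemma}\label{stab}
We have $E_0(U)=\Up$, and there is $\alpha>0$ such that
\[
E_0(v)\ge\Up+\alpha\inf_{\la,y}\|v-U_{\la,y}\|^2\qquad\text{for all }v\in D\text{ with }\|v\|=1 .
\]
\end{Lemma}

\begin{proof}
For $\|v\|=1$ we have $E_0(v)=\Up\,(S_{H,L}b(v)^{1/p})^{-\frac p{p-1}}$. This equals $\Up$ when $v=U$. Let $d=\inf\|v-U_{\la,y}\|$ and $d_+=\inf\|v^+-tU_{\la,y}\|$. Only $t\ge0$ matters in $d_+$, because $\langle v^+,U_{\la,y}\rangle\ge0$. For $t\ge0$ we have $|1-t|\le\|v-tU_{\la,y}\|$, and so $\|v-U_{\la,y}\|\le2\|v-tU_{\la,y}\|$. Thus $d\le2(\|v^-\|+d_+)$. By Propositions \ref{hls} and \ref{BE},
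\[
S_{H,L}b(v)^{1/p}\le S|v^+|_{2^*}^2\le1-\|v^-\|^2-\alpha_Nd_+^2\le1-\frac{\alpha_N}{8}d^2 .
\]
The claim follows with $\alpha=\alpha_N\Up/8$.
\end{proof}

\section{Existence of the first solution}

From now on $f\in L^\infty(\Om)$, $f\ge0$ and $f\not\equiv0$. By Lemma \ref{Phi}(i) we can fix $r=r(N,\mu)>0$ such that $\|\Phi''(u)\|\le\frac12$ whenever $\|u\|\le r$.

\begin{Lemma}\label{first}
If $\|f\|_{H^{-1}}\le r/2$, then $(P_f)$ has exactly one solution $u_f$ with $\|u_f\|\le r$. It satisfies $\|u_f\|\le2\|f\|_{H^{-1}}$.
\end{Lemma}

\begin{proof}
The solutions are the fixed points of $F(u)=(-\Delta)^{-1}(\Phi'(u)+f)$ in $H^1_0(\Om)$. On the closed ball of radius $r$ the map $F$ is $\frac12$-Lipschitz, and $\|F(u)\|\le\frac12\|u\|+\|f\|_{H^{-1}}\le r$. The contraction principle applies.
\end{proof}

\begin{Lemma}\label{pos}
Every solution of $(P_f)$ is positive, and is bounded away from $0$ on compact subsets of $\Om$.
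\end{Lemma}

\begin{proof}
A solution $u$ satisfies $-\Delta u\ge0$ and $u\not\equiv0$. Testing with $u^-$ gives $u\ge0$. The superharmonic representative of $u$ is lower semicontinuous, and it is positive by the strong minimum principle.
\end{proof}

We look for the other solutions by maximizing along rays issuing from $u_f$. This is the usual reduction of the Nehari method to a sphere \cite{sw}, with the origin moved to $u_f$. Since $\J_f'(u_f)=0$,
\begin{equation}\label{shift}
\J_f(u_f+w)-\J_f(u_f)=\J_0(w)-\big[\Phi(u_f+w)-\Phi(u_f)-\Phi(w)-\Phi'(u_f)w\big]
\end{equation}
for all $w\in H^1_0(\Om)$. Let $\Sigma$ be the unit sphere of $H^1_0(\Om)$ and let $T=2\sqrt\Lambda$. On the open subset $\mathcal O=\{v\in\Sigma: E_0(v)<3\Up\}$ of $\Sigma$ define
\[
E_f(v)=\max_{0\le t\le T}\J_f(u_f+tv)-\J_f(u_f)\ \ge 0.
\]

\begin{Lemma}\label{red}
For each $\theta>0$ there is $e(\theta)\in(0,r/2]$ such that the following holds when $\|f\|_{H^{-1}}<e(\theta)$. For $v\in\mathcal O$ the maximum is attained at a single point $t(v)$, which lies in $(\frac12\sqrt\Lambda,T)$. Moreover, with $\Psi(v)=u_f+t(v)v$,
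\begin{itemize}
\item[(i)] $|E_f(v)-E_0(v)|<\theta$ and $\big|\kappa\|\Psi(v)\|^2-E_f(v)\big|<\theta$;
\item[(ii)] $E_f\in C^1(\mathcal O,\R)$ and $\|E_f'(v)\|=t(v)\|\J_f'(\Psi(v))\|_{H^{-1}}$.
\end{itemize}
In particular, $\Psi$ maps distinct critical points of $E_f$ to distinct solutions of $(P_f)$, all different from $u_f$.
\end{Lemma}

\begin{proof}
For $v\in\mathcal O$ write $E_0(v)=\kappa\tau^2$, so that $\tau\in[\sqrt\Lambda,\sqrt{3\Lambda}]$. Then
\[
\J_0(tv)=m_\tau(t):=\frac{t^2}2-\frac{t^{2p}}{2p\,\tau^{2p-2}} .
\]
The function $m_\tau$ increases up to $\tau$ and then decreases, and $m_\tau''(\tau)=2-2p<-2$. Hence there is $s>0$, independent of $\tau$, such that $m_\tau''\le-1$ on $[\tau-s,\tau+s]\subset(\frac12\sqrt\Lambda,T)$ and $m_\tau\le m_\tau(\tau)-s^2/2$ on the rest of $[0,T]$.

Let $\|f\|_{H^{-1}}\to0$. Then $u_f\to0$. By \eqref{shift} and Lemma \ref{Phi}(i), the difference between $t\mapsto\J_f(u_f+tv)-\J_f(u_f)$ and $m_\tau$ tends to $0$ in $C^2([0,T])$, uniformly in $v$. So for small $f$ the maximum point $t(v)$ is unique and nondegenerate, and $t(v)-\tau\to0$ uniformly in $v$. This gives (i).

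By the implicit function theorem $t(\cdot)$ is of class $C^1$. Since $\J_f'(\Psi(v))v=0$, we get $E_f'(v)h=t(v)\J_f'(\Psi(v))h$ for $h\perp v$, and (ii) follows. Finally, $\Psi(v)\neq u_f$, and $v$ is recovered by normalizing $\Psi(v)-u_f$.
\end{proof}

\section{Energy estimates and Palais--Smale analysis}

We first show that $E_f$ lies below $\Up$ on a sphere of test functions. We then show that $\Up$ is the only level, up to a little above $\Up$, at which compactness can fail.

\begin{Lemma}\label{super}
If $u,w\in D$ are nonnegative, then
\[
\Phi(u+w)\ge\Phi(u)+\Phi(w)+\Phi'(u)w+\Phi'(w)u .
\]
\end{Lemma}

\begin{proof}
Write $(u+w)(x)\,(u+w)(y)=X+Y+Z$, where $X=u(x)u(y)$, $Y=w(x)w(y)$ and $Z=u(x)w(y)+w(x)u(y)$. By convexity, and because $p-1\ge1$,
\[
(X+Y+Z)^p\ge(X+Y)^p+p(X+Y)^{p-1}Z\ge X^p+Y^p+pX^{p-1}Z+pY^{p-1}Z .
\]
Divide by $2p|x-y|^\mu$ and integrate.
\end{proof}

In the situation of Lemma \ref{red}, we take $w=t(v)v$ in \eqref{shift} and obtain
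\begin{equation}\label{gain}
E_f(v)\le E_0(v)-t(v)^{2p-1}\Phi'(v)u_f\le E_0(v)\qquad\text{for }v\in\mathcal O,\ v\ge0 .
\end{equation}

The map $u\mapsto u_{\la,0}$ turns $(P_f)$ into a problem of the same form on $\la\Om$, with the same values of $\|f\|_{H^{-1}}$ and $R_1/R_2$. So we assume from now on that $R_2-R_1=4$, and we set
\[
R=R_1+2,\qquad \Gamma=\{y\in\R^N:|y|=R\}.
\]
Following Aubin \cite{aubin}, we truncate by subtracting a constant. Let $g_\e=(U_{\e,0}-k_\e)^+$, where $k_\e$ is the value of $U_{\e,0}$ on $\{|x|=1\}$, and let
\[
v_\e^y=\frac{g_\e(\cdot-y)}{\|g_\e\|}\in\Sigma\qquad(y\in\Gamma).
\]
All $v^y_\e$ are supported in the compact set $K=\{R-1\le|x|\le R+1\}\subset\Om$. The comparison of $\e^{N-2}$ with $\e^{(N-2)/2}$ in the next proof goes back to \cite{bn,taren}.

\begin{Proposition}\label{below}
We have $E_0(g_\e)=\Up+O(\e^{N-2})$ as $\e\to0$. If $f$ is as in Lemma \ref{red}, then $\max_{y\in\Gamma}E_f(v_\e^y)<\Up$ for all sufficiently small $\e$, depending on $f$.
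\end{Proposition}

\begin{proof}
We have
\[
\|(g_\e)_{1/\e,0}-U\|^2=\int_{|x|>1/\e}|\nabla U|^2dx=O(\e^{N-2}).
\]
Since $U$ minimizes the scale invariant $C^2$ function $E_0$, the first claim follows. In particular $v_\e^y\in\mathcal O$ for small $\e$.

By Lemma \ref{pos}, $\inf_Ku_f>0$. For small $\e$ we have $v_\e^y\ge C_1\e^{-\frac{N-2}2}$ on $B_\e(y)$. Integrating only over $B_\e(y)\times B_\e(y)$, and using $p(N-2)=2N-\mu$, we get
\[
\Phi'(v_\e^y)u_f\ge C_2\,\e^{2N-\mu}\,\e^{-(2p-1)\frac{N-2}2}=C_2\,\e^{\frac{N-2}2}.
\]
Now \eqref{gain} gives $E_f(v_\e^y)\le\Up+C_3\e^{N-2}-C_4\e^{\frac{N-2}2}$. The positive constants $C_i$ do not depend on $\e$ or $y$, so the second claim follows.
\end{proof}

The next two lemmas concern the limit equation
\begin{equation}\label{limit}
-\Delta W=\big(|x|^{-\mu}*(W^+)^p\big)(W^+)^{p-1}.
\end{equation}
The first takes the place of the half-space Liouville theorem of \cite{grs}. Its proof is a variational form of Nirenberg's method of translations \cite{nirenberg}.

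\begin{Lemma}\label{half}
Let $\Pi$ be an open half-space. If $W\in D$ vanishes a.e.\ outside $\Pi$ and $\J_0'(W)\varphi=0$ for all $\varphi\in C_c^\infty(\Pi)$, then $W$ is a critical point of $\J_0$ on all of $D$.
\end{Lemma}

\begin{proof}
Let $\nu$ be any unit vector pointing into $\Pi$, and put $z_h=W(\cdot-h\nu)-W$ for $h>0$. Then $|z_h|_2\le h\|W\|$, and $\|z_h\|\to0$ as $h\to0$. Since $z_h$ vanishes outside $\Pi$, it lies in the closure of $C_c^\infty(\Pi)$ in $D$, so $\J_0'(W)z_h=0$. Also $\J_0(W+z_h)=\J_0(W)$ by translation invariance. Taylor's formula therefore gives
\[
\|z_h\|^2=\Phi''(W)[z_h,z_h]+o(\|z_h\|^2).
\]
Suppose that $\|z_h\|/h\to\infty$ along a sequence $h\to0$. Then $z_h/\|z_h\|$ tends to $0$ in $L^2$, hence weakly in $D$. Dividing the last identity by $\|z_h\|^2$ and using Lemma \ref{Phi}(ii), we get $1=0$.

Thus $\|z_h\|=O(h)$, which implies $\partial_\nu\nabla W\in L^2(\R^N)$. The admissible vectors $\nu$ span $\R^N$, so $W\in H^2_{\rm loc}(\R^N)$. Equation \eqref{limit} holds a.e.\ in $\Pi$, and both sides vanish a.e.\ outside $\Pi$. So it holds a.e.\ in $\R^N$, and hence weakly.
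\end{proof}

The second lemma takes the place of the classification of entire solutions. It uses the principle that a $C^2$ function with quadratic growth away from its minimizers has no other critical points near them. For this principle in finite dimensions see \cite{rb}.

\begin{Lemma}\label{gap}
There is $\eta>0$ such that every critical point $W$ of $\J_0$ on $D$ with $0<\|W\|^2\le\Lambda+\eta$ satisfies $\|W\|^2=b(W)=\Lambda$.
\end{Lemma}

\begin{proof}
Let $W\ne0$ be a critical point of $\J_0$. Then $\|W\|^2=b(W)$. By \eqref{E0}, $W/\|W\|$ is a critical point of $E_0$ in $D$, with value $\kappa\|W\|^2\geq\Up$. So if the lemma fails, there are critical points $v_n$ of $E_0$ with $\|v_n\|=1$ and $\Up<E_0(v_n)\to\Up$. By Lemma \ref{stab} we can translate and dilate $v_n$ so that $z_n=v_n-U$ satisfies
\begin{equation}\label{growth}
0<\frac\alpha2\|z_n\|^2\le E_0(v_n)-\Up .
\end{equation}
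In particular $z_n\to0$. The function $\phi_n(s)=E_0(U+sz_n)$ satisfies $\phi_n'(0)=\phi_n'(1)=0$, and $\phi_n''(s)=E_0''(U)[z_n,z_n]+o(\|z_n\|^2)$ uniformly on $[0,1]$. Integrating by parts and using $\int_0^1(\frac12-s)\,ds=0$, we find
\[
E_0(v_n)-\Up=\phi_n(1)-\phi_n(0)=\int_0^1\Big(\frac12-s\Big)\phi_n''(s)\,ds=o(\|z_n\|^2).
\]
This contradicts \eqref{growth}.
\end{proof}

We decrease $\eta$ so that $\eta<\min\{r^2,\Lambda,\alpha/\kappa\}$, and we set $\de=\kappa\eta/2$. Then $\de<\Up/2$, and $\de$ depends only on $N$ and $\mu$. As usual, a functional $G$ satisfies $(PS)_c$ if every sequence with $G(v_n)\to c$ and $\|G'(v_n)\|\to0$ has a convergent subsequence. Step 2 below is a single instance of Struwe's rescaling argument \cite{struwe}.

\begin{Proposition}\label{PS}
If $\|f\|_{H^{-1}}<e(\de)$, then $E_f$ satisfies $(PS)_c$ for every $c\le\Up+\de$ with $c\ne\Up$.
\end{Proposition}

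\begin{proof}
Let $v_n\in\mathcal O$ satisfy $E_f(v_n)\to c\le\Up+\de$ and $\|E_f'(v_n)\|\to0$. By Lemma \ref{red}, the functions $u_n=\Psi(v_n)$ satisfy
\[
\J_f'(u_n)\to0,\qquad\J_f(u_n)\to\J_f(u_f)+c,\qquad\limsup\|u_n\|^2\le\Lambda+\eta .
\]
We pass to subsequences freely. Let $u_n\rp u$, $w_n=u_n-u$ and $\|w_n\|^2\to\ell$. If $\ell=0$, then $v_n=(u_n-u_f)/t(v_n)$ converges, and its limit lies in $\mathcal O$ by Lemma \ref{red}(i). We assume that $\ell>0$ and prove that $c=\Up$.

\textbf{Step 1:} $\Lambda\le\ell\le\Lambda+\eta$ and $c=\kappa\ell$.

By Lemma \ref{Phi}(ii), $u$ solves $(P_f)$. The same lemma and $\J_f'(u_n)u_n-\J_f'(u)u\to0$ give $b(w_n)\to\ell$, and then $\J_f(u_n)\to\J_f(u)+\kappa\ell$. By \eqref{E0} we have $E_0(w_n)\to\kappa\ell$, so $\ell\ge\Lambda$. Since $\|u\|^2+\ell\le\Lambda+\eta$, it follows that $\|u\|^2\le\eta<r^2$. Thus $u=u_f$ by Lemma \ref{first}, and $c=\kappa\ell$.

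\textbf{Step 2:} A rescaling of $w_n$ has a weak limit $W$ with $\|W\|^2=b(W)=\Lambda$.

We have $\lim E_0(w_n)\le\Up+\kappa\eta<\Up+\alpha$. By Lemma \ref{stab}, for large $n$ the function $w_n/\|w_n\|$ is within distance $1$ of some $U_{\la_n,y_n}$. Therefore
\[
\frac12\|w_n\|\le\langle w_n,U_{\la_n,y_n}\rangle\le\la_n^{-\frac{N+2}2}|\Delta U|_\infty|w_n|_1 .
\]
By Rellich's theorem $|w_n|_1\to0$, so $\la_n\to0$. Put $\tilde w_n(x)=\la_n^{\frac{N-2}2}w_n(y_n+\la_nx)$, define $\tilde u_n$ in the same way, and let $\tilde w_n\rp W$ in $D$. Then $\langle W,U\rangle\ge\frac12\sqrt\ell$, so $0<\|W\|^2\le\ell\le\Lambda+\eta$. Since $\la_n\to0$, the rescalings of the fixed function $u$ tend weakly to $0$. Hence also $\tilde u_n\rp W$.

The signed distance from $y_n$ to $\partial\Om$, divided by $\la_n$, has a limit in $[-\infty,\infty]$. As $\partial\Om$ is smooth, the sets $\Om_n=(\Om-y_n)/\la_n$ accordingly converge to a set $\Pi$ which is empty, an open half-space or $\R^N$. Here convergence means that each compact subset of $\Pi$ eventually lies in $\Om_n$, and each compact subset of $\R^N\setminus\overline\Pi$ is eventually disjoint from $\Om_n$. Thus $W=0$ a.e.\ outside $\Pi$, and so $\Pi\neq\emptyset$.

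Let $\varphi\in C_c^\infty(\Pi)$. The functions $\varphi_n=\varphi_{\la_n,y_n}$ eventually belong to $H^1_0(\Om)$, have constant norm, and tend to $0$ in $L^1$. By Lemma \ref{Phi}(ii),
\[
\J_0'(W)\varphi=\lim\J_0'(\tilde u_n)\varphi=\lim\Big(\J_f'(u_n)\varphi_n+\int_\Om f\varphi_n\,dx\Big)=0 .
\]
So $W$ is a critical point of $\J_0$ on $D$, by density if $\Pi=\R^N$ and by Lemma \ref{half} otherwise. Lemma \ref{gap} completes the step.

\textbf{Step 3:} $\ell=\Lambda$.

By Step 2 and Lemma \ref{Phi}(ii), both $\|\tilde w_n-W\|^2$ and $b(\tilde w_n-W)$ tend to $\ell-\Lambda$. If $\ell>\Lambda$, then $E_0(\tilde w_n-W)\to\kappa(\ell-\Lambda)\le\kappa\eta<\Up$, which contradicts Lemma \ref{stab}. Hence $\ell=\Lambda$ and $c=\Up$.
\end{proof}

\begin{Remark}
The smoothness of $\partial\Om$ is used only in Step 2, where class $C^1$ is enough. Step 1 alone gives $(PS)_c$ for $c<\Up$. So the first three solutions require no regularity of $\partial\Om$.
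\end{Remark}

\section{Existence of the second and third solutions}

We write $[G\le a]$ for the set where a functional $G$ is defined and at most $a$. The following two facts are the Lusternik--Schnirelmann theorem for category at least two and the deformation lemma.

\begin{Lemma}[{\cite[Chapter 5]{willem}}]\label{LS}
Let $G\in C^1(\Sigma,\R)$ be bounded below.
\begin{itemize}
\item[(i)] Suppose that $G$ satisfies $(PS)_c$ for all $c\le a$, and that $[G\le a]$ is nonempty and not contractible in itself. Then $[G\le a]$ contains at least two critical points of $G$.
\item[(ii)] Let $a<c_1\le c_2$. Suppose that $G$ satisfies $(PS)_c$ for all $c\in[c_1,c_2]$ and has no critical value in $[c_1,c_2]$. Then there is a continuous map $[G\le c_2]\to[G\le c_1]$ which fixes every point of $[G\le a]$.
\end{itemize}
\end{Lemma}

If $\|f\|_{H^{-1}}<e(\de)$, both statements apply to $E_f$ at levels below $\frac32\Up$, although $E_f$ is defined only on $\mathcal O$. Indeed, $[E_f\le2\Up]$ is closed in $\Sigma$ by Lemma \ref{red}(i). Compose $E_f$ with a smooth nondecreasing function which is the identity on $(-\infty,\frac32\Up]$ and constant on $[2\Up,\infty)$, and extend by that constant. This gives a $C^1$ functional on $\Sigma$ and changes nothing below the level $\frac32\Up$.

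As in \cite{coron,benci}, the hole is detected by the barycenter
\[
\beta(v)=\int_\Om x\,|\nabla v|^2\,dx,\qquad v\in\Sigma .
\]

\begin{Lemma}\label{bary}
Let $x_0$ be as in (A). There is $\de_0\in(0,\de]$ such that $\beta(v)\ne x_0$ for all $v\in\Sigma$ with $E_0(v)\le\Up+2\de_0$.
\end{Lemma}

\begin{proof}
Otherwise there are $v_n\in\Sigma$ with $E_0(v_n)\to\Up$ and $\beta(v_n)=x_0$. By Lemma \ref{stab}, $\|v_n-U_{\la_n,y_n}\|\to0$ for suitable $\la_n$ and $y_n$. In particular $\int_\Om|\nabla U_{\la_n,y_n}|^2dx\to1$. Now $\Om$ is bounded, and $\sup_z\int_{B_L(z)}|\nabla U|^2dx<1$ for each $L$. This forces $\la_n\to0$, and then ${\rm dist}(y_n,\Om)\to0$. Along a subsequence $y_n\to y\in\overline\Om$, and $|\nabla v_n|^2dx$ converges weakly to the Dirac mass at $y$. Thus $x_0=y\in\overline\Om$, contrary to (A).
\end{proof}

Set $e^*=\min\{e(\de),e(\de_0)\}$, which does not depend on $f$. For the rest of the paper let $0<\|f\|_{H^{-1}}<e^*$. By Proposition \ref{below} we first fix $\e_0=\e_0(N,\mu)>0$ such that
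\begin{equation}\label{eps0}
E_0(g_\e)\le\Up+\frac\de2\qquad\text{for }0<\e\le\e_0 .
\end{equation}
We then fix $\e_1\in(0,\e_0)$, depending on $f$, such that the continuous map $\gamma:\Gamma\to\mathcal O$, $\gamma(y)=v_{\e_1}^y$, satisfies
\[
a:=\max_{y\in\Gamma}E_f(\gamma(y))<\Up .
\]

\begin{Lemma}\label{ess}
The map $\gamma$ is not homotopic to a constant in $[E_f\le\Up+\de_0]$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{red}(i) and \ref{bary}, $\beta$ maps this set continuously into $\R^N\setminus\{x_0\}$. Since $g_{\e_1}$ is radial, $\beta(\gamma(y))=y$. As $|x_0|<R$, the inclusion of $\Gamma$ in $\R^N\setminus\{x_0\}$ is not homotopic to a constant.
\end{proof}

\begin{Proposition}\label{two}
The functional $E_f$ has at least two critical points with values less than $\Up$.
\end{Proposition}

\begin{proof}
The set $[E_f\le a]$ contains $\gamma(\Gamma)$, so by Lemma \ref{ess} it is not contractible in itself. Since $a<\Up$, Proposition \ref{PS} and Lemma \ref{LS}(i) apply.
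\end{proof}

\section{Existence of the fourth solution}

The last solution comes from Coron's observation \cite{coron} that a test function can be moved across a small hole at little cost in energy.

\begin{Lemma}\label{fill}
There is $\rho_0=\rho_0(N,\mu)>0$ such that, if $R_1/R_2<\rho_0$, then $\gamma$ is homotopic to a constant in $[E_f\le\Up+\de]$.
\end{Lemma}

\begin{proof}
By \eqref{gain}, it suffices to contract $\gamma$ within the set
\[
\mathcal C=\{v\in\Sigma:\ v\ge0,\ E_0(v)\le\Up+\de\}.
\]
Let $\e$ increase from $\e_1$ to $\e_0$. By \eqref{eps0} this deforms $\gamma$ within $\mathcal C$ to the map $y\mapsto v_{\e_0}^y$. It remains to extend this map to the ball $\{|y|\le R\}$.

Since $R_2-R_1=4$, the radius $R_1$ is small when $R_1/R_2$ is. We may assume that $R_1\le1$. Put
\[
\chi(x)=\min\big\{1,(|x|/R_1-1)^+\big\},\qquad h_y=\chi\,g_{\e_0}(\cdot-y)\qquad(|y|\le R).
\]
The function $h_y\geq 0$ is Lipschitz and vanishes outside $\{R_1<|x|<R_2\}$, so $h_y\in H^1_0(\Om)$. Since $g_{\e_0}$ is a fixed bounded Lipschitz function and $\chi=1$ outside $B_{2R_1}(0)$,
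\[
\|h_y-g_{\e_0}(\cdot-y)\|^2\le CR_1^{N-2},
\]
where $C$ depends only on $N$ and $\mu$. Now $E_0$ is translation invariant and continuous at $g_{\e_0}$. By \eqref{eps0}, if $R_1$ is below a bound depending only on $N$ and $\mu$, then $h_y\neq0$ and $E_0(h_y)\le\Up+\de$ for all $|y|\le R$. So $y\mapsto h_y/\|h_y\|$ maps the ball continuously into $\mathcal C$. On $\Gamma$ it equals $v_{\e_0}^y$, because $\chi=1$ on $K$.
\end{proof}

\begin{Proposition}\label{fourth}
If $R_1/R_2<\rho_0$, then $E_f$ has a critical value in $[\Up+\de_0,\Up+\de]$.
\end{Proposition}

\begin{proof}
Suppose not. By Proposition \ref{PS} and Lemma \ref{LS}(ii), there is a continuous map from $[E_f\le\Up+\de]$ to $[E_f\le\Up+\de_0]$ which fixes every point of $\gamma(\Gamma)$. Composing it with the homotopy of Lemma \ref{fill}, we contract $\gamma$ in $[E_f\le\Up+\de_0]$. This contradicts Lemma \ref{ess}.
\end{proof}

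\noindent\textbf{Proof of Theorem \ref{main}:} Let $0<\|f\|_{H^{-1}}<e^*$. Lemma \ref{first} gives the solution $u_f$. Proposition \ref{two} gives two critical points of $E_f$ with values below $\Up$. If $R_1/R_2<\rho_0$, Proposition \ref{fourth} gives another, with value above $\Up$. By Lemma \ref{red}, their images under $\Psi$ are solutions of $(P_f)$, distinct from each other and from $u_f$. All these solutions are positive by Lemma \ref{pos}. \QED

\end{document}
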